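\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof}\par\nopagebreak}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the number of dilates\\ in the Nyman--Beurling criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study the smallest error $\Delta_n$ that $n$ freely chosen dilates of the
fractional part can achieve in the Nyman--Beurling criterion. The dilations
$1,\dots,n$ cannot do better than $(\log n)^{-1/2}$, and we know of no faster
rate proved for another choice. We show that this barrier can be passed, even
with integer dilations.

Under the Riemann hypothesis, the number of dilates needed is polynomially
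equivalent to the growth of $1/\zeta$ near the critical line
(Proposition~\ref{main}). In particular,
$\Delta_n\ll\exp(-c\sqrt{\log n\log\log n})$. Under the weak Mertens hypothesis,
$$
n^{-5/14-\eps}\ll\Delta_n\ll n^{-1/4+\eps},
$$
the lower bound being unconditional (Propositions~\ref{lower} and~\ref{quarter}).
The exponent $1/4$ is optimal for coefficients of moderate size. For
unrestricted coefficients, we do not determine the exact exponent.

\tableofcontents

\section{Dilates of the fractional part}

\subsection{Notation and Mellin transforms}

We write $s=\sigma+it$ and $\tau=|t|+4$, and RH stands for the Riemann
hypothesis. The letter $\eps$ denotes an arbitrarily small positive number, on
which implied constants may depend.

Let $\Hil=L^2(0,+\infty;x^{-2}dx)$, let $\chi$ be the indicator function of
$[1,+\infty)$, and put $e_a(x)=\{x/a\}$. The transformation
$f\mapsto\int_0^\infty f(x)x^{-s-1}dx$ is unitary from $\Hil$ onto
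$L^2(\half+i\Real;dt/2\pi)$. It sends $\chi$ to $1/s$ and $e_a$ to
$-a^{-s}\zeta(s)/s$. Both integrals converge absolutely for $0<\sigma<1$.

By a {\bf polynomial with $n$ terms} we mean a sum
$$
D(s)=\sum_{k=1}^n c_ka_k^{-s},
$$
where the $a_k\ge1$ are distinct real numbers and the $c_k$ are complex numbers,
possibly zero. We call $D$ {\bf ordinary} if the $a_k$ are integers. The
{\bf weight} of $D$ is
$$
S(D)=\sum_k|c_k|^2/a_k,
$$
a constant multiple of $\sum_k\|c_ke_{a_k}\|^2$. Finally, put
$$
\|G\|_*^2=\frac1{2\pi}\int_{\Real}|G(\half+it)|^2\frac{dt}{\frac14+t^2}.
$$

\begin{prop}\label{point}
We have $\|\chi+\sum c_ke_{a_k}\|=\|1-\zeta D\|_*$. If $\sigma=\half+\eta$ with
$0<\eta\le1/4$, then
$$
|1-\zeta(s)D(s)|\le3|s|\,\eta^{-1/2}\,\|1-\zeta D\|_*.
$$
\end{prop}
\pf
The transform of $f=\chi+\sum c_ke_{a_k}$ is $(1-\zeta D)/s$, which gives the
equality. On $(0,1)$ we have $f(x)=D(1)x$, so $|D(1)|\le\|f\|$. This interval
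contributes $D(1)/(1-s)$ to the transform, which is at most $4\|f\|$ in modulus.
By the Cauchy--Schwarz inequality, $[1,+\infty)$ contributes at most
$(2\eta)^{-1/2}\|f\|$.\qed

\subsection{The distances $d_n$ and $\Delta_n$}

Let $\Delta_n$ be the infimum of $\|1-\zeta D\|_*$ over all polynomials with $n$
terms. Let $\Delta_n^{\Nat}$ be the infimum over the ordinary ones, and $d_n$
the infimum when $a_k=k$. Thus
$$
\Delta_n\le\Delta_n^{\Nat}\le d_n.
$$
These sequences are non-increasing, and each tends to $0$ if and only if RH
holds\footnote{{\sc B. Nyman}, {\it On the one-dimensional translation group and
semi-group in certain function spaces}, thesis, Uppsala, 1950; {\sc A. Beurling},
{\it A closure problem related to the Riemann zeta-function}, Proc. Nat. Acad.
Sci. {\bf 41} (1955), 312--314; {\sc L. B\'aez-Duarte}, {\it A strengthening of
the Nyman--Beurling criterion for the Riemann hypothesis}, arXiv:math/0202141.}.

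It is known\footnote{{\sc L. B\'aez-Duarte, M. Balazard, B. Landreau and
E. Saias}, {\it Notes sur la fonction $\zeta$ de Riemann, 3}, Adv. Math.
{\bf 149} (2000), 130--144. The multiplicities of the zeros enter the constant in
{\sc J.-F. Burnol}, {\it A lower bound in an approximation problem involving the
zeros of the Riemann zeta function}, Adv. Math. {\bf 170} (2002), 56--70.}
that $d_n\gg(\log n)^{-1/2}$. The same bound holds for any number of real
dilations in $[1,n]$, so the dilations used below are necessarily very large.
Conditional upper bounds for $d_n$ are also known\footnote{Under RH,
$d_n^2\ll(\log\log n)^{5/2+\eps}(\log n)^{-1/2}$: {\sc M. Balazard and
A. de Roton}, {\it Sur un crit\`ere de B\'aez-Duarte pour l'hypoth\`ese de
Riemann}, Int. J. Number Theory {\bf 6} (2010), 883--903. If moreover
$\sum_{|\Im\rho|\le T}|\zeta'(\rho)|^{-2}\ll T^{3/2-\delta}$ for some
$\delta>0$, then $d_n^2\log n$ has a positive limit: {\sc S. Bettin,
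J. B. Conrey and D. W. Farmer}, {\it An optimal choice of Dirichlet polynomials
for the Nyman--Beurling criterion}, arXiv:1211.5191.}.

\subsection{Distance between two dilates}

For $u\in\Real$, put $E_u(x)=e^{u/2}\{xe^{-u}\}$. The norm of $E_u$ does not
depend on $u$, and its transform is $-e^{-(s-1/2)u}\zeta(s)/s$.

\begin{prop}\label{modulus}
If $|u-u'|\le h$, then $\|E_u-E_{u'}\|^2\ll\min\bigl(1,\,h\log(2+1/h)\bigr)$.
\end{prop}
\pf
The right side is non-decreasing in $h$, so we may suppose that $|u-u'|=h$. The
left side is bounded and equals $2A(1)-2e^{-h/2}A(e^h)$, where
$A(\lambda)=\int_0^\infty\{x\}\{\lambda x\}x^{-2}dx$. The result follows from the
expansion\footnote{{\sc L. B\'aez-Duarte, M. Balazard, B. Landreau and
E. Saias}, {\it Sur l'autocorr\'elation multiplicative de la fonction ``partie
fractionnaire''}, arXiv:math/0306251, last proposition, with $p=q=1$.}
$A(1+y)=A(1)+\half|y|\log|y|+O(|y|)$, valid for $0<|y|\le1/2$.\qed

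\section{On the function $1/\zeta$}

\subsection{Classical bounds}

For an integer $X\ge2$, put
$$
P_X(s)=\sum_{k\le X}\mu(k)k^{-s},\qquad Q_X(s)=\frac1{\zeta(s)}-P_X(s).
$$

\begin{prop}\label{classical}
Assume RH. Then $\zeta(\half+it)\ll\tau^\eps$, and $1/\zeta(s)\ll\tau^\eps$ for
$\sigma\ge\half+\eps$. Moreover $P_X(1)\ll X^{-1/2+\eps}$, and
$$
|P_X(s)|+|P_X'(s)|\ll(X\tau)^\eps,\quad\sigma\ge1/2.
$$
\end{prop}
\pf
The first two bounds are Littlewood's\footnote{{\sc E. C. Titchmarsh}, The theory
of the Riemann zeta-function, second edition, \S14.2; see \S14.25 for the use of
Perron's formula.}. Perron's formula then gives
$\sum_{k\le x}\mu(k)k^{-it}\ll x^{1/2}(x\tau)^\eps$. The other bounds follow by
partial summation, since $\sum\mu(k)/k=0$.\qed

The next statement is a weakened form of a known estimate\footnote{{\sc
H. L. Montgomery and R. C. Vaughan}, Multiplicative number theory I,
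Theorem 13.23.}.

\begin{prop}\label{near}
Assume RH. There is an absolute constant $C$ such that
$$
|\zeta(\half+\eta+it)|^{-1}\le
\exp\Bigl(C\,\frac{\log\tau}{\log\log\tau}\,\log\frac1\eta\Bigr),
\quad 0<\eta\le1/4.
$$
\end{prop}

\subsection{The quotient $\zeta(s)/\zeta(s+\eta)$}

We shall approximate $1/\zeta(s)$ by $1/\zeta(s+\eta)$, following
B\'aez-Duarte\footnote{{\sc L. B\'aez-Duarte}, loc. cit. A weighted estimate of
the same kind as Proposition~\ref{quotient} is used by {\sc M. Balazard and
A. de Roton}, loc. cit.}.

\begin{prop}\label{quotient}
Assume RH. For $0<\eta\le1/4$ and $T\ge2$,
$$
\int_{-T}^T\Bigl|1-\frac{\zeta(\half+it)}{\zeta(\half+\eta+it)}\Bigr|^2dt
\ll\eta\,T^{1+\eta}\log^2T.
$$
\end{prop}
\pf
The Hadamard product shows that $|\xi(\half+it)|\le|\xi(\half+\eta+it)|$. By
Stirling's formula, the integrand is therefore $O(T^\eta)$. This suffices if
$\beta:=\eta\log T\ge1$.

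Suppose that $\beta<1$. Let $w(t)=\min(1,\min_\gamma|t-\gamma|)$, where $\gamma$
runs over the ordinates of the zeros. The part of $[-T,T]$ where $w(t)<\beta$ has
measure $O(\beta T\log T)$, and its contribution is acceptable. Elsewhere we use
the standard bound
$$
\frac{\zeta'}{\zeta}(s)\ll\frac{\log\tau}{w(t)},\quad 1/2\le\sigma\le3/4.
$$
It shows that the quotient is $1+O(\beta/w(t))$. The integral of
$\beta^2/w(t)^2$ over this set is $O(\beta T\log T)$.\qed

\subsection{The weak Mertens hypothesis}

Let $M(x)=\sum_{k\le x}\mu(k)$. The {\bf weak Mertens
hypothesis}\footnote{{\sc E. C. Titchmarsh}, loc. cit., \S\S14.28--14.29.} is the
estimate $\int_1^X M(x)^2x^{-2}dx\ll\log X$.

\begin{prop}\label{mertens}
The weak Mertens hypothesis implies RH, and also
$$
\int_{\Real}\frac{dt}{\tau^2|\zeta(\half+\eta+it)|^2}\ll\frac1\eta,
\quad0<\eta\le1/4.
$$
\end{prop}
\pf
Integration by parts gives $\int_1^\infty M(x)^2x^{-2-2\eta}dx\ll1/\eta$. Hence
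$\int_1^\infty M(x)x^{-s-1}dx$ converges absolutely for $\sigma>1/2$, and
continues $1/s\zeta(s)$ to this half-plane. Plancherel's theorem gives the
estimate.\qed

\section{Sampling}

\subsection{Integrals of dilates}

We replace an integral of dilates by a short sum, using the stratified form of
Maurey's random method\footnote{{\sc Y. Makovoz}, {\it Random approximants and
neural networks}, J. Approx. Theory {\bf 85} (1996), 98--109. Random dilations
appear in the Nyman--Beurling criterion in {\sc S. Darses and E. Hillion},
{\it On probabilistic generalizations of the Nyman--Beurling criterion for the
zeta function}, arXiv:1805.06733.}.

\begin{prop}\label{sample}
Let $0<\eta\le1$, and let $n,X\ge2$ be integers. Let $g$ be a real function,
vanishing for $u<\log X$, with $\int g(u)^2e^{\eta u}du\le B$. Put
$G(s)=\int g(u)e^{-(s-1/2)u}du$. There is an ordinary polynomial $D$ with $2n$
terms such that
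$$
\|\zeta(G-D)\|_*\ll\frac{\sqrt{B\log n}}{\eta n}+\int|g(u)|\sqrt u\,e^{-u/2}du.
$$
If $n\le X$, we also have $S(D)\ll B/\eta n$.
\end{prop}
\pf
Treating the positive and negative parts separately, we may suppose that $g\ge0$
and use $n$ terms. For $0\le k<n$, let $I_k=[v_k,v_{k+1})$, where
$$
v_k=-\frac2\eta\log\Bigl(1-\frac kn\Bigr),\qquad v_n=+\infty.
$$
Put $m_k=\int_{I_k}g$ and $B_k=\int_{I_k}g^2e^{\eta u}du$. Then
\begin{equation}\label{mass}
m_k^2\le B_k\int_{I_k}e^{-\eta u}du\le\frac{2(n-k)}{\eta n^2}B_k.
\end{equation}
The length of $I_k$ is at least $2/\eta n$, and for $k\le n-2$ it is at most
$4/\eta(n-k)$. Proposition~\ref{modulus} therefore gives
\begin{equation}\label{diam}
\|E_u-E_{v_k}\|^2\ll\frac{\log n}{\eta(n-k)},\quad u\in I_k.
\end{equation}
This holds also for $k=n-1$, because the left side is bounded.

For each $k$ with $m_k\ne0$, choose $U_k\in I_k$ at random with density $g/m_k$,
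independently. The vector $V=\sum m_kE_{U_k}$ has expectation $\int g(u)E_u\,du$.
By independence, (\ref{mass}) and (\ref{diam}),
$$
\mathbb E\|V-\mathbb EV\|^2\le\sum_km_k^2\,\mathbb E\|E_{U_k}-E_{v_k}\|^2
\ll\frac{B\log n}{\eta^2n^2}.
$$

Now put $a_k=\lceil e^{U_k}\rceil$ and $V'=\sum m_kE_{\log a_k}$. Since
$0\le\log a_k-U_k\le e^{-U_k}$, Proposition~\ref{modulus} gives
$$
\mathbb E\|V-V'\|\ll\int g(u)\sqrt u\,e^{-u/2}du.
$$
Some outcome of $D(s)=\sum m_ka_k^{1/2-s}$ thus satisfies the first assertion.

The values $u\ge\log X$ leading to a given integer form an interval of length at
most $1/X$. If $n\le X$, this interval meets at most two of the $I_k$. Hence
$S(D)\le2\sum m_k^2\le4B/\eta n$.\qed

\subsection{The function $Q_X$}

\begin{prop}\label{tail}
Assume RH. Let $0<\eta\le1/4$ and $Y\ge1$, and let $n,X\ge2$ be integers. Let $K$
be a real rational function with $|K(s)|\le2\min(1,Y/|s|)$ for $\sigma\ge1/4$.
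Put
$$
B=\int_{\Real}\bigl|K(\tfrac{1-\eta}2+it)\,Q_X(\tfrac{1+\eta}2+it)\bigr|^2dt.
$$
There is an ordinary polynomial $D$ with $2n$ terms such that
$$
\bigl\|\zeta(s)\bigl(K(s)Q_X(s+\eta)-D(s)\bigr)\bigr\|_*
\ll\frac{\sqrt{B\log n}}{\eta n}+(XY)^\eps\sqrt{Y/X}.
$$
If $n\le X$, we also have $S(D)\ll B/\eta n$.
\end{prop}
\pf
Let $G(s)=K(s)Q_X(s+\eta)$. For $\sigma\ge(1-\eta)/2$ we have
$X^sG(s)\ll_{X,Y,\eta}\tau^{-3/4}$. By the Paley--Wiener theorem,
$G(s)=\int g(u)e^{-(s-1/2)u}du$ for a real function $g$ vanishing for $u<\log X$,
and
$$
\int g(u)^2e^{(1-2\sigma)u}du=\frac1{2\pi}\int_{\Real}|G(\sigma+it)|^2dt,
\quad\sigma\ge\frac{1-\eta}2.
$$
For $\sigma=(1-\eta)/2$ this equals $B/2\pi$. For $\sigma=\half+\eps$ it is
$O(Y(XY)^{2\eps})$, by Proposition~\ref{classical}. The Cauchy--Schwarz
inequality then gives
$$
\int|g(u)|\sqrt u\,e^{-u/2}du\ll(XY)^{3\eps}\sqrt{Y/X},
$$
and we apply Proposition~\ref{sample}.\qed

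\section{Measures with few atoms}

The aim of this section is to bound $D$ in terms of $\zeta D$, with a loss that
is a fixed power of the number of terms, whatever the multiplicities of the
zeros. We assume RH throughout the section.

To a polynomial $D$ we attach the points $u_k=\log a_k$, and
$$
\nu=\sum_kc_ka_k^{-1/2}\delta_{u_k},\qquad F(u)=e^{-u/2}\sum_kc_k\{e^u/a_k\},
$$
where $\delta_u$ is the Dirac mass at $u$. With the convention
$\widehat f(t)=\int f(u)e^{-itu}du$, we have
$$
\widehat\nu(t)=D(\half+it),\qquad\|F\|_2=\|\zeta D\|_*.
$$

\subsection{The function $\varphi$}

Let $\varphi$ be the density of $\sum_{j\ge1}2^{-j}X_j$, where the $X_j$ are
independent and uniform on $[-1,1]$. It is infinitely differentiable and
supported in $[-1,1]$\footnote{This is Rvachev's function up. It already occurs
in {\sc B. Jessen and A. Wintner}, {\it Distribution functions and the Riemann
zeta function}, Trans. Amer. Math. Soc. {\bf 38} (1935), 48--88.}. Put
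$$
\varphi_h(u)=h^{-1}\varphi(u/h),\qquad f_h=\nu*\varphi_h.
$$
We call $h$ {\bf dyadic} if $h=2^{-j}$ with $j\ge0$ an integer.

The function $\varphi_h$ is the convolution of $\varphi_{h/2}$ with the uniform
density on $[-h/2,h/2]$. Consequently,
\begin{equation}\label{deriv}
hf_h'(u)=f_{h/2}(u+h/2)-f_{h/2}(u-h/2).
\end{equation}
For the same reason, if $h_1\le h$ are dyadic, $f_h$ is the convolution of
$f_{h_1}$ with a probability measure on $[-1,1]$. Hence, for $p=1,2$,
\begin{equation}\label{coarse}
\|f_h\|_{L^p[v,v+1]}\le\sup_{|w-v|\le1}\|f_{h_1}\|_{L^p[w,w+1]}.
\end{equation}

\subsection{Truncated M\"obius inversion}

Let $L\ge8$ be an integer. Put $\lambda_d=\mu(d)$ for $d\le L$, and $\lambda_d=0$
for $d>2L$. For $L<d\le2L$, give $\lambda_d$ the constant value which ensures
Chebyshev's condition
$$
\sum_d\lambda_d/d=0.
$$
This value is $O(L^{-1/2+\eps})$ by Proposition~\ref{classical}. Put
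$$
\Lambda=\sum_d\lambda_dd^{-1/2}\delta_{\log d},\qquad
\Theta=\sum_{m>L}\Bigl(\sum_{d\mid m}\lambda_d\Bigr)m^{-1/2}\delta_{\log m}.
$$

\begin{prop}\label{inversion}
We have $\widehat\Lambda(t)\ll(L\tau)^\eps$ and, in the sense of distributions,
$$
\nu=-\Lambda*(F'+F/2)-\Theta*\nu.
$$
\end{prop}
\pf
The bound follows from Proposition~\ref{classical}. Let
$\Pi=\sum_{m\ge1}m^{-1/2}\delta_{\log m}$. Differentiating $F$, we find
$$
F'+F/2=D(1)e^{u/2}-\Pi*\nu.
$$
Convolution with $\Lambda$ annihilates $e^{u/2}$, and
$\Lambda*\Pi=\delta_0+\Theta$.\qed

\begin{prop}\label{kernel}
Let $0<\theta\le1/200$ and $0<b\le4L^{-2}$. The function $\Theta*\varphi_b$
vanishes for $u\le1$, and
$$
\sum_{j\ge0}e^{19\theta j}\sup_{[j,j+1]}|\Theta*\varphi_b|
\ll_\theta b^{-1}L^{-1/2+60\theta}.
$$
\end{prop}
\pf
Put $x=e^u$. The function vanishes for $x\le L/e$, so we suppose that $x>L/e$.
Only $O(1+bx)$ integers $m$ contribute, all of size $x$. The divisor bound gives
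\begin{equation}\label{k1}
b\,|\Theta*\varphi_b(u)|\ll x^{\theta-1/2}(1+bx).
\end{equation}

We also have $\Theta*\varphi_b(u)=\sum_d\lambda_d\sum_{l\ge1}\psi(dl)$, where
$\psi(y)=y^{-1/2}\varphi_b(u-\log y)$. The inner sum differs from
$d^{-1}\int\psi$ by at most the total variation of $\psi$, which is
$O(b^{-1}x^{-1/2})$. The main terms cancel, and so
\begin{equation}\label{k2}
b\,|\Theta*\varphi_b(u)|\ll Lx^{-1/2}.
\end{equation}

Use (\ref{k1}) for $x\le L/b$ and (\ref{k2}) beyond. Summing geometric series, we
obtain the bound
$$
b^{-1}\bigl(L^{-1/2+20\theta}+(Lb)^{1/2}(L/b)^{20\theta}\bigr).
$$
Since $b\le4L^{-2}$, the result follows.\qed

\subsection{A local inequality}

\begin{prop}\label{local}
Let $0<\eps\le1$ and $\theta=\eps/1200$. Put
$$
N(v)=1+\sum_ke^{-\theta|v-u_k|},\qquad
F^*(v)=\Bigl(\int|F(u)|^2e^{-2\theta|u-v|}du\Bigr)^{1/2}.
$$
For every polynomial $D$, every dyadic $h$ and every real $v$,
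$$
\|f_h\|_{L^1[v,v+1]}\ll h^{-2}N(v)^{5/2+\eps}F^*(v).
$$
\end{prop}
\pf
We may suppose that $D\ne0$. Then $F$ has a jump, so $F^*$ is continuous and
positive. Let $0<\alpha<1$ and $T_0\ge8$ be parameters. Until they are chosen,
implied constants depend only on $\eps$. Put
$$
T(v)=T_0+N(v),\qquad H(v)=T(v)^{-4-\eps},
$$
$$
W(h,v)=\max\bigl(1,H(v)/h\bigr)^2H(v)^{-1-2\theta}F^*(v).
$$
Between $v$ and $w$, the functions $T$ and $F^*$ change by a factor at most
$e^{\theta|w-v|}$. Therefore
\begin{equation}\label{slow}
W(h,w)\le e^{18\theta|w-v|}W(h,v),\qquad W(h/2,v)\le4W(h,v).
\end{equation}
The support of $f_h$ meets $[v,v+1]$ in a set $\Sigma_v$ of measure $O(hT(v))$.
In particular,
\begin{equation}\label{sparse}
\|f_h\|_{L^1[v,v+1]}\ll\sqrt{hT(v)}\,\|f_h\|_{L^2[v,v+1]}.
\end{equation}

Let $\Omega$ be the supremum of $\|f_h\|_{L^2[v,v+1]}/W(h,v)$ over all dyadic $h$
and real $v$. It is finite, since $\|f_h\|_2\ll_Dh^{-1/2}$ and all the $f_h$ are
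supported in one compact set. We shall bound $\Omega$ independently of $D$.

Suppose first that $h\le H(v)$. Take $L=\lceil H(v)^{-1/2}\rceil$ and
$b=\alpha h$, so that $b\le4L^{-2}$. By Proposition~\ref{inversion},
$$
f_h=(f_h-f_h*\varphi_b)-\Lambda*(F'+F/2)*\varphi_h*\varphi_b
-f_h*(\Theta*\varphi_b).
$$
It suffices to estimate these three terms in $L^2(\Sigma_v)$.

\smallskip
$\bullet$ By (\ref{deriv}) and (\ref{slow}), the first term has norm at most
$$
2\alpha\sup_{|w-v|\le2}\|f_{h/2}\|_{L^2[w,w+1]}\ll\alpha\,\Omega\,W(h,v).
$$

$\bullet$ The second term is the convolution of $F$ with a function supported in
$[-2,2+\log2L]$. The Fourier transform of this function is
$$
\ll(L\tau)^\theta\,\tau\,|\widehat\varphi(ht)|\ll L^\theta h^{-1-\theta}.
$$
By Plancherel's theorem, the norm of the second term is
$$
\ll L^\theta h^{-1-\theta}\|F\|_{L^2[v-2-\log2L,\,v+3]}
\ll L^{2\theta}h^{-1-\theta}F^*(v)\ll W(h,v).
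$$

$\bullet$ Let $u\in[v,v+1]$ and $j\ge0$. By (\ref{slow}) and (\ref{sparse}),
$$
\|f_h\|_{L^1[u-j-1,u-j]}\ll e^{19\theta j}\sqrt{hT(v)}\,\Omega\,W(h,v).
$$
Proposition~\ref{kernel} now bounds the third term pointwise. Multiplying by the
square root of the measure of $\Sigma_v$, we find that its norm is
$$
\ll\alpha^{-1}T(v)L^{-1/2+60\theta}\,\Omega\,W(h,v)
\le\alpha^{-1}T_0^{-\eps/8}\,\Omega\,W(h,v),
$$
because $L\ge T(v)^{2+\eps/2}$.

\smallskip
For $h\le H(v)$, we have thus proved
\begin{equation}\label{contract}
\|f_h\|_{L^2[v,v+1]}\ll
\bigl(1+(\alpha+\alpha^{-1}T_0^{-\eps/8})\Omega\bigr)W(h,v).
\end{equation}
If $h>H(v)$, choose a dyadic $h_1$ with $H(v)/4<h_1\le H(v)/2$. For $|w-v|\le1$
we have $h_1\le H(w)$ and $W(h_1,w)\ll W(h,v)$. By (\ref{coarse}), the estimate
(\ref{contract}) holds in this case too.

Choose $\alpha$ small and then $T_0$ large, both in terms of $\eps$. Taking the
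supremum in (\ref{contract}) gives $\Omega\le O(1)+\Omega/2$, whence
$\Omega\ll1$.

Finally, let $h_1$ be the largest dyadic number not exceeding $\min(h,H(v))$.
Then $H(v)/h_1\le2/h$. By (\ref{coarse}), (\ref{slow}) and (\ref{sparse}),
$$
\|f_h\|_{L^1[v,v+1]}\ll\sqrt{h_1T(v)}\,W(h_1,v)
\ll h^{-2}T(v)^{1/2}H(v)^{-1/2-2\theta}F^*(v).
$$
The total exponent of $T(v)$ is at most $5/2+\eps$, and $T(v)\ll N(v)$.\qed

\begin{prop}\label{global}
Let $D$ be a polynomial with $n$ terms. Then
$\|f_h\|_1\ll h^{-2}n^4\|\zeta D\|_*$ for dyadic $h$, and
$$
D(s)\ll\tau^2n^4\|\zeta D\|_*,\quad1/2\le\sigma\le1.
$$
\end{prop}
\pf
The support of $f_h$ meets $O(n)$ intervals $[v,v+1]$ with $v$ an integer. Apply
Proposition~\ref{local} to each, with $\eps=1/2$, $N(v)\le n+1$ and
$F^*(v)\le\|F\|_2$. This proves the first bound.

Next, we have
$$
D(s)\int\varphi_h(u)e^{-(s-1/2)u}du=\int f_h(u)e^{-(s-1/2)u}du.
$$
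Take $h$ dyadic with $1/8<h\tau\le1/4$. The integral on the left has modulus at
least $1/2$. The one on the right is $O(\|f_h\|_1)$, since $f_h$ vanishes for
$u<-1$.\qed

\section{Lower bounds}

The results of this section are unconditional. We fix a zero
$\rho=\half+i\gamma$ of $\zeta$ on the critical line, of multiplicity $m\ge1$.
Implied constants may depend on $\rho$.

\subsection{Polynomials of given weight}

\begin{prop}\label{tame}
If $D$ has $n$ terms and weight at most $S$, where $S\ge1$, then
$$
\|1-\zeta D\|_*\gg(nS)^{-1/(4m)}.
$$
\end{prop}
\pf
On the critical line, $|D|\le\sqrt{nS}$. Hence $|\zeta D|\le1/2$ for
$|t-\gamma|\le c(nS)^{-1/(2m)}$, with a suitable $c>0$.\qed

\subsection{Arbitrary polynomials}

\begin{prop}\label{lower}
Let $\kappa>5/(4m+10)$. Then $\Delta_n\ge n^{-\kappa}$ for all large $n$. In
particular, $\Delta_n\gg n^{-5/14-\eps}$.
\end{prop}
\pf
If RH is false, $\Delta_n$ has a positive lower bound. So we assume RH, and also
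$\kappa<1/2$. Suppose that $n$ is large and that some $D$ with $n$ terms
satisfies $\|1-\zeta D\|_*\le n^{-\kappa}$. Then $\|F\|_2\le2$. Put
$$
U=c\,n^{2\kappa},
$$
where $c>0$ is a small constant. We first show that the component of $\nu$ at the
frequency $\gamma$ is large throughout $[U,2U]$.

Choose a Schwartz function $\psi$ with $\widehat\psi(\gamma)=1$, such that
$\widehat\psi$ is supported in a compact interval containing no other ordinate of
a zero. Put
$$
y(u)=e^{-i\gamma u}(\nu*\psi)(u),\qquad
q(t)=\frac{(it)^m\,\widehat\psi(\gamma+t)}{\zeta(\rho+it)}.
$$
The function $q$ is smooth and compactly supported, and $q(0)\ne0$. The Fourier
transform of $y^{(m)}$ is $q(t)\,\zeta(\rho+it)D(\rho+it)$. Therefore
\begin{equation}\label{ode}
y^{(m)}=y_1+y_2,\qquad\widehat{y_1}=q,\qquad\|y_2\|_2\ll n^{-\kappa}.
\end{equation}

Fix a dyadic $h$ such that $\widehat{\varphi_h}$ does not vanish on the support
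of $\widehat\psi$. Then $\nu*\psi$ is the convolution of $f_h$ with a fixed
Schwartz function. For $0\le j\le m$ and every $A>0$, it follows that
\begin{equation}\label{spread}
y^{(j)}(u)\ll_A\sum_{v\in\mathbb Z,\ v\ge-1}(1+|u-v|)^{-A}\|f_h\|_{L^1[v,v+1]}.
\end{equation}
By Proposition~\ref{global}, $\|f_h\|_1\ll n^4$. Hence $y^{(j)}(-U)=o(U^{-m})$.
For $U\le u\le2U$, Taylor's formula and (\ref{ode}) give
\begin{align*}
y(u)&=\int_{-U}^u\frac{(u-w)^{m-1}}{(m-1)!}\,y^{(m)}(w)\,dw+o(1)\\
&=q(0)\frac{u^{m-1}}{(m-1)!}+O(n^{-\kappa}U^{m-1/2})+o(U^{m-1}).
\end{align*}
As $n^{-\kappa}U^{1/2}=\sqrt c$, we can fix $c$ so that
\begin{equation}\label{large}
|y(u)|\gg U^{m-1},\quad U\le u\le2U.
\end{equation}

We now look for a place where the atoms are few and $F$ is small. On
$[0,+\infty)$, the $L^2$ distance from $F$ to $-e^{-u/2}$ is at most
$n^{-\kappa}$. Thus $\int_U^{2U}|F|^2\ll1/U$. Let $\ell=n^\eps$, with
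$\eps<\kappa$. The interval $[U,2U]$ contains $\gg U/\ell$ disjoint intervals of
length $4\ell$. By averaging, one of them contains $O(n\ell/U)$ points $u_k$ and
contributes $O(\ell/U^2)$ to $\int|F|^2$. Let $u$ be its midpoint. For
$|v-u|\le\ell$, we have
$$
N(v)\ll n\ell/U,\qquad F^*(v)\ll\sqrt\ell/U,
$$
since the exterior of the interval carries a factor at most $e^{-\theta\ell}$.

Apply (\ref{spread}) with $j=0$. The terms with $|v-u|>\ell$ contribute
$O(n^4\ell^{-A})=o(1)$, and Proposition~\ref{local} bounds the others. Comparing
with (\ref{large}), we get
$$
U^{m-1}\ll(n\ell/U)^{5/2+\eps}\sqrt\ell/U,
$$
and so $U^{m+5/2}\ll n^{5/2+5\eps}$. This is impossible for small $\eps$, because
$2\kappa(m+5/2)>5/2$.\qed

\section{The size of $\Delta_n$}

\subsection{An identity}

Let $K_0,\dots,K_J$ be functions with sum $K$, let $\eta_0,\dots,\eta_J$ be
positive numbers, and put
$$
G(s)=P_X(s)+\sum_jK_j(s)Q_X(s+\eta_j).
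$$
Expanding the definition of $Q_X$, we obtain
\begin{equation}\label{identity}
1-\zeta G=(1-K)(1-\zeta P_X)+\sum_j\Phi_j+\sum_j\Psi_j,
\end{equation}
where
\begin{align*}
\Phi_j(s)&=K_j(s)\Bigl(1-\frac{\zeta(s)}{\zeta(s+\eta_j)}\Bigr),\\
\Psi_j(s)&=K_j(s)\zeta(s)\bigl(P_X(s+\eta_j)-P_X(s)\bigr).
\end{align*}
Under RH, Proposition~\ref{classical} gives
$\Psi_j\ll\eta_j|K_j|(X\tau)^\eps$ on the critical line.

\subsection{Relation between $\Delta_n$ and the growth of $1/\zeta$}

Assume RH. For $R\ge4$, let $n(R)$ be the least number of terms of a polynomial
$D$ with $\|1-\zeta D\|_*\le1/R$. Define $n_{\Nat}(R)$ in the same way with
ordinary polynomials. Put
$$
Z(R)=R+\max\bigl\{|\zeta(s)|^{-1}:\
\half+\tfrac1R\le\sigma\le\tfrac34,\ |t|\le R\bigr\}.
$$

\begin{prop}\label{main}
Assume RH. For all large $R$,
$$
Z(R^{1/2})^{1/5}\le n(R)\le n_{\Nat}(R)\le Z(R^{17})^4.
$$
\end{prop}
\pf
Let $D$ have $n=n(R)$ terms and satisfy $\|1-\zeta D\|_*\le1/R$.
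Proposition~\ref{lower} gives $n\ge R^2$ for large $R$. In the region defining
$Z(R^{1/2})$, Proposition~\ref{point} gives $1-\zeta D\ll R^{-1/4}$. By
Proposition~\ref{global}, in this region,
$$
|\zeta(s)|^{-1}\le2|D(s)|\ll Rn^4\le n^{9/2}.
$$
This proves the first inequality.

For the last one, put $\eta=cR^{-2}$ with a small constant $c$, and
$$
Y=\eta^{-4},\qquad X=\lceil\eta^{-6}\rceil,\qquad Z=Z(R^{17}).
$$
By Proposition~\ref{near}, there is an integer $r$ with $3\le r\ll\log(1/\eta)$
such that
$$
|Q_X(\tfrac{1+\eta}2+it)|^2\le|t|^{r-2},\quad|t|>Y^2.
$$
We use (\ref{identity}) with $J=0$, $\eta_0=\eta$ and $K(s)=(1+s/Y)^{-r}$.

On the critical line, $|K|\le1$ and $|1-K|\le r|s|/|s+Y|$.
Proposition~\ref{classical} gives
$$
\|(1-K)(1-\zeta P_X)\|_*\ll r(XY)^\eps Y^{-1/2},\qquad
\|\Psi_0\|_*\ll\eta X^\eps.
$$
Proposition~\ref{quotient}, summed over dyadic ranges, gives
$\|\Phi_0\|_*\ll\sqrt\eta$. Taking $\eps=1/100$, we obtain
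$\|1-\zeta G\|_*\ll\sqrt\eta$.

We now estimate the integral $B$ of Proposition~\ref{tail}. For $|t|>Y^2$ we have
$|K|^2\le|t|^{-r}$, so this range contributes $O(1)$. For $|t|\le Y^2$ and $R$
large, we have $|Q_X|\le Z+2\sqrt X\ll Z$. Hence $B\ll\eta^{-8}Z^2$.

Apply Proposition~\ref{tail} with $n=\lceil\eta^{-11}Z^2\rceil$. Both error terms
are $O(\sqrt\eta)$. Adding $P_X$, we obtain an ordinary polynomial $D$ with
$X+2n$ terms and $\|1-\zeta D\|_*\ll\sqrt\eta$. The implied constant is absolute,
so the error is at most $1/R$ if $c$ is small enough. Finally,
$X+2n\ll R^{22}Z^2=o(Z^4)$.\qed

\begin{prop}\label{consequences}
There is a constant $c>0$ such that RH is equivalent to
$$
\Delta_n^{\Nat}\ll\exp\bigl(-c\sqrt{\log n\log\log n}\bigr).
$$
Moreover, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\Delta_n\ll n^{-a}$ for some $a>0$;
\item[(ii)] $\Delta_n^{\Nat}\ll n^{-a}$ for some $a>0$;
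\item[(iii)] RH holds, and there is $A>0$ such that
$1/\zeta(s)\ll\tau^A(\sigma-\half)^{-A}$ for $1/2<\sigma\le3/4$.
\end{itemize}
\end{prop}
\pf
Each statement implies RH, which we may therefore assume.
Propositions~\ref{near} and~\ref{main} give
$$
\log n_{\Nat}(R)\ll\frac{\log^2R}{\log\log R}.
$$
Hence $n_{\Nat}(R)\le n$ when $\log R=c\sqrt{\log n\log\log n}$, with $c$ small
and $n$ large. This is the first assertion.

Statements (i), (ii) and (iii) say respectively that $n(R)$, $n_{\Nat}(R)$ and
$Z(R)$ are bounded by a power of $R$. They are equivalent by
Proposition~\ref{main}.\qed

\subsection{The exponent $1/4$}

To obtain a precise exponent, we let the shift $\eta_j$ grow in proportion to the
height.

\begin{prop}\label{quarter}
Assume the weak Mertens hypothesis. There are ordinary polynomials $D_n$ with $n$
terms such that, for every $\eps>0$,
$$
\|1-\zeta D_n\|_*\ll n^{-1/4+\eps},\qquad S(D_n)\ll n^\eps.
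$$
\end{prop}
\pf
By Proposition~\ref{mertens}, RH holds. For large $n$, put
$$
X=\Bigl\lfloor\frac n{4\log n}\Bigr\rfloor,\qquad\eta_j=2^jX^{-1/2},
$$
and let $J$ be the largest integer with $\eta_J\le1/\log X$. Put
$$
K_0(s)=\frac1{1+s},\qquad
K_j(s)=\frac{2^j}{2^j+s}-\frac{2^{j-1}}{2^{j-1}+s},\quad1\le j\le J.
$$
Then $1-K(s)=s/(s+2^J)$. Each $K_j$ satisfies the hypothesis of
Proposition~\ref{tail} with $Y=2^j$, and
$$
K_j(s)/s\ll2^j(\tau+2^j)^{-2},\quad\sigma=1/2.
$$

We estimate the terms of (\ref{identity}). Proposition~\ref{classical} gives
$$
\|(1-K)(1-\zeta P_X)\|_*^2\ll2^{-J}X^\eps,\qquad
\|\Psi_j\|_*^2\ll\eta_j^22^{-j}X^\eps.
$$
Since $j\eta_j\ll1$, Proposition~\ref{quotient} gives
$$
\|\Phi_j\|_*^2\ll\sum_{i\ge j}4^j\,16^{-i}\,\eta_j\,2^{i(1+\eta_j)}(i+1)^2
\ll\eta_j2^{-j}\log^2X.
$$
Now $\eta_j2^{-j}=X^{-1/2}$ and $J\ll\log X$. Hence
$\|1-\zeta G\|_*\ll X^{-1/4+\eps}$.

Apply Proposition~\ref{tail} to each $K_j(s)Q_X(s+\eta_j)$, with $X$ in place of
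$n$. By Propositions~\ref{classical} and~\ref{mertens}, the corresponding
integral satisfies
$$
B_j\ll4^j/\eta_j+2^jX^\eps\ll4^j/\eta_j.
$$
The resulting polynomial has $2X$ terms and weight
$$
\ll\frac{B_j}{\eta_jX}\ll\frac{4^j}{\eta_j^2X}=1.
$$
The error is
$$
\ll X^\eps\bigl(2^j\eta_j^{-3/2}X^{-1}+2^{j/2}X^{-1/2}\bigr)\ll X^{-1/4+\eps}.
$$

Let $D_n$ be the sum of $P_X$ and these $J+1$ polynomials. It has at most
$(2J+3)X\le n$ terms. Since $S(P_X)\ll\log X$, the triangle inequality gives both
estimates.\qed

Proposition~\ref{tame} shows that the exponent $1/4$ cannot be improved for
polynomials of weight $n^{o(1)}$. It also shows that the conclusion of
Proposition~\ref{quarter}, which implies RH, forces every zero of $\zeta$ to be
simple.

Without a condition on the weight, Propositions~\ref{lower} and~\ref{quarter}
give, under the weak Mertens hypothesis,
$$
n^{-5/14-\eps}\ll\Delta_n\le\Delta_n^{\Nat}\ll n^{-1/4+\eps}.
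$$
We do not know whether $\Delta_n=n^{-1/4+o(1)}$.

\end{document}
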